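\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Approx}{\textsf{Approximate-cliques}}
\newcommand{\Sample}{\textsf{Sample-a-clique}}
\newcommand{\algbox}[1]{\centering\fbox{\begin{minipage}{0.92\textwidth}#1\end{minipage}}}

\title{On Approximating the Number of $k$-cliques in Sublinear Time\\ with a Single Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating the number $C_k$ of $k$-cliques in a graph with $n$ vertices and $m$
edges, using degree, neighbor and pair queries. Eden, Ron and Seshadhri (STOC 2018) proved that a
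$(1\pm\eps)$-approximation can be computed in expected time
$O\big(n/C_k^{1/k}+m^{k/2}/C_k\big)\cdot\poly(\log n,1/\eps,k)$. We give a short, self-contained
proof of their theorem, including its bound on the number of queries.

The simplest previous proof that we know of, by Eden, Levi, Ron and Rubinfeld (STOC 2025), uses
three clique samplers, a separate algorithm for estimating $m$, and the search procedure of the
original paper. Our proof uses one sampler, needs no estimate of $m$, and searches by plain
halving. The sampler tosses a coin to choose between a random neighbor and a vertex drawn in
proportion to its degree, and the AM--GM inequality shows that this choice is good enough. The
only outside result we use is a Chernoff bound.
\end{abstract}

\section{Introduction}

Clique counts are among the most studied statistics of a graph. For fixed $k$, all $k$-cliques can
be listed in time $O(n+m^{k/2})$~\cite{CN85}. When there are many of them, their number can be
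estimated without reading the whole graph. This was shown for edges by Feige~\cite{Fei06} and by
Goldreich and Ron~\cite{GR08}, for triangles by Eden, Levi, Ron and Seshadhri~\cite{ELRS15}, and
for every $k$ by Eden, Ron and Seshadhri~\cite{ERS18} (henceforth ERS).

The setting is the standard query model for general graphs. The vertex set is $V=[n]$, and an
algorithm may ask for (1) the degree $d(v)$ of a vertex $v$, (2) the $i$th neighbor of $v$, for
$i\le d(v)$, and (3) whether a given pair of vertices is adjacent. It has no access to random
edges. We give a simpler proof of the ERS theorem in this model.

\subsection{Results}

Let $G$ be a simple graph with $n$ vertices and $C_k$ cliques of size $k$. Following ERS, we count
each edge in both directions, so $m=\sum_v d(v)$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that receives $n$, $k\ge2$, $\eps\in(0,1)$ and query access to
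$G$, and with probability at least $3/4$ outputs a number in $[(1-\eps)C_k,(1+\eps)C_k]$. In
expectation it makes
\[
O\left(\frac{n}{C_k^{1/k}}+\min\left\{\frac{m^{k/2}}{(k-1)!\,C_k},\,m\right\}\right)
\cdot\poly(\log n,1/\eps,k)
\]
queries and runs in time
$O\Big(\frac{n}{C_k^{1/k}}+\frac{m^{k/2}}{(k-1)!\,C_k}\Big)\cdot\poly(\log n,1/\eps,k)$.
\end{theorem}

Omitting the factor $(k-1)!$ gives Theorem~1 of ERS. The query bound is known to be optimal up to
its dependence on $\log n$, $\eps$ and $k$~\cite{ERS18,ER18b}.

\subsection{Main ideas and techniques}

The closest earlier proof is that of Eden, Levi, Ron and Rubinfeld~\cite{ELRR25} (henceforth
ELRR). In this overview we ignore factors that depend on $\log n$, $\eps$ and $k$, and we let
$\tau$ be a guess for $C_k$.

\paragraph{What we take from ERS and ELRR.}
Fix a threshold $\gamma$ and a sample $S$ of about $n/\gamma$ uniform vertices. The far endpoint
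of a random edge leaving $S$ equals any given vertex $v$ of degree above $\gamma$ with probability
about $d(v)/M$, where $M$ is $n$ times the average degree in $S$. We call such a draw a
\emph{jump}. The device is due to ERS. From ELRR we take the choice $\gamma=\tau^{1/k}$ and the
idea of reaching a clique through its vertex of minimum degree, by a uniform draw if that degree
is at most $\gamma$ and by a jump otherwise. This already removes the ERS test for vertices that
lie in many cliques.

\paragraph{One sampler in place of three.}
Let $u$ be a vertex of minimum degree $d$ in a clique. Once $u$ is found, we need the other
vertices. Random neighbors of $u$ work well when $d$ is small, and jumps work well when $d$ is
large. Earlier algorithms decide by comparing $d$ with an estimate of $\sqrt m$. Thus ELRR have
separate samplers for $d\le\gamma$, for $\gamma<d\le\sqrt m$ and for $d>\sqrt m$, and they use
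rejection to make the cliques of each class almost equally likely.

We decide by a fair coin. If $d>\gamma$, then each other vertex of the clique is obtained with
probability at least about
\[
\frac12\left(\frac1d+\frac dM\right)\ \ge\ \frac1{\sqrt M}\,,
\]
which is all that the comparison was meant to achieve. We also make no attempt to sample cliques
uniformly. The probability of obtaining a clique can be computed, to high accuracy, from the
degrees of its vertices, and we weight the clique by the reciprocal. So the algorithm does not
order vertices, assign cliques to vertices, or classify cliques.

\paragraph{Why no estimate of $m$ is needed.}
The algorithm knows $M$ exactly, and its correctness does not depend on $M$ being close to $m$.
The number of edges enters only the running time, through $\EX[M^{k/2}]$. If $S$ is the sample
with the smallest degree sum among $k$ independent ones, then $M^{k/2}$ is at most a product of $k$
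independent square roots, each of expectation at most $\sqrt m$.

\paragraph{Why plain halving suffices.}
The ERS search, on which ELRR also rely, is built for an estimator that is accurate only when
$\tau$ is close to $C_k$. It takes minima over repeated runs, and after each halving it repeats all
the earlier guesses. Our estimator has error $O(\eps(C_k+\tau))$ for \emph{every} guess $\tau$. It
is therefore enough to halve $\tau$ until the estimate is at least $\tau$.

\subsection{Related work}

Jumps build on the edge sampler of Eden and Rosenbaum~\cite{ER18a}, and were used with an
adjustable threshold by Eden, Mossel and Rubinfeld~\cite{EMR21}. Both ERS and~\cite{EMR21} draw
several candidates for $S$, and select one by comparing its degree sum with an estimate of $m$.
The ELRR paper goes well beyond cliques: it counts and samples all Hamiltonian motifs, which we do
not attempt. Faster clique counting in graphs of low arboricity is given in~\cite{ERS20}.
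Simplified treatments of the cases $k=2$ and $k=3$ appear in~\cite{ES26} and~\cite{Ses15}.

Assadi, Kapralov and Khanna~\cite{AKK19} and Fichtenberger, Gao and Peng~\cite{FGP20} give simple
algorithms for counting and sampling arbitrary subgraphs. They assume access to uniform random
edges, so their results do not yield Theorem~\ref{thm:main}. The sampler of~\cite{FGP20} also
chooses between a neighbor and a degree-proportional vertex, using a threshold of order $\sqrt m$.

Weighting by reciprocal probabilities is the estimator of Horvitz and Thompson~\cite{HT52}. It was
recently used in place of rejection for counting graphlets in streams~\cite{BCKS26}. Applying it to
a mixture of sampling methods is the balance heuristic of Veach and Guibas~\cite{VG95}. Geometric
search and the rent-or-buy rule at the end of Section~\ref{sec:search} are standard.

\section{Preliminaries}

We assume $2\le k\le n$, since $C_k=0$ for $k>n$. Arithmetic operations, random draws and queries
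have unit cost. We use the following notation, where $S$ is a multiset of vertices and everything
is counted with multiplicity.
\begin{itemize}
\item $E(S)$ is the multiset of ordered edges $(x,y)$ with $x\in S$, and
$m(S)=|E(S)|=\sum_{x\in S}d(x)$.
\item $d_S(v)$ is the number of members of $S$ adjacent to $v$. Equivalently, it is the number of
edges of $E(S)$ that end at $v$.
\item $(1\pm\eta)^t x$ is the interval $[(1-\eta)^tx,(1+\eta)^tx]$, and $O^*(\cdot)$ hides a factor
$\poly(\log n,1/\eps,k)$.
\end{itemize}
Throughout, we set
\[
\eta=\frac{\eps}{9k}\qquad\text{and}\qquad L=\frac{27\ln n}{\eta^2}\,.
\]

Let $X$ be the average of $t$ independent, identically distributed variables in $[0,B]$ with mean
$\mu\le\lambda$. The Chernoff bound states that
$\Pr[|X-\mu|>\eta\lambda]\le2\exp(-\eta^2\lambda t/(3B))$. (This form follows from Bernstein's
inequality~\cite{BLM13}, as each variable has variance at most $B\lambda$.) In particular,
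\begin{equation}\label{eq:chernoff}
\text{if } t\ge LB/\lambda,\quad\text{then}\quad \Pr\big[|X-\mu|>\eta\lambda\big]\le2n^{-9}.
\end{equation}

\section{The algorithm}

The main algorithm, \Approx, receives a guess $\tau\in(1/4,n^k]$, which need not be close to $C_k$.
The guess determines three parameters:
\[
\gamma=\tau^{1/k},\qquad a=n/\gamma\ge1,\qquad s=\lceil La\rceil .
\]
The search over guesses is in Section~\ref{sec:search}.

\subsection{High-degree vertices and jumps}

\begin{definition}[High-degree vertices and degrees-typical sets, after ERS]
A vertex $v$ is \textsf{high-degree} if $d(v)>\gamma$. A multiset $S$ of $s$ vertices is
\textsf{degrees-typical} if $\frac ns\,d_S(v)\in(1\pm\eta)\,d(v)$ for every high-degree vertex $v$.
\end{definition}

\begin{definition}[Jumps]
Fix a multiset $S$ of $s$ vertices and let $M=\frac ns\,m(S)$. A \textsf{jump} selects a uniform
edge $(x,y)\in E(S)$. It returns $y$ if $y$ is high-degree, and fails otherwise. Let
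$\pi(v)=d(v)/M$ if $v$ is high-degree, and $\pi(v)=0$ otherwise. (If $M=0$, then every jump fails
and we set $\pi\equiv0$.)
\end{definition}

Given the prefix sums of the degrees in $S$, a jump takes a binary search and two queries.

\subsection{The main algorithm and its sampling procedure}

The algorithm and its sampler are given in Figure~\ref{fig:alg}. They use the quantities
\begin{equation}\label{eq:p}
b=\frac{M^{k/2}}{(k-1)!\,\tau}
\qquad\text{and}\qquad
p(K)=(k-1)!\sum_{u\in K}\ \frac{1/\gamma+b\,\pi(u)}{a+b}
\prod_{v\in K\setminus\{u\}}\frac{1/d(u)+\pi(v)}{2}\,,
\end{equation}
where $K$ is a $k$-clique. As we shall see, $p(K)$ is the probability with which the sampler would
return $K$ if a jump returned each $v$ with probability exactly $\pi(v)$. It is positive, and it
can be computed in time $O(k^2)$ from the degrees of the vertices of $K$.

\begin{figure}[htb]
\algbox{
\textbf{Approximate-cliques}$(\tau)$
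\begin{enumerate}
\item\label{step:S} Draw $k$ multisets of $s$ uniform vertices each, all independently, and query
the degrees. Let $S$ be a multiset with the smallest degree sum among them. Compute $M$ and $b$.
\item For $i=1$ to $q=\lceil L(a+b)\rceil$, call \Sample. Set $Y_i=1/p(K)$ if it returns a clique
$K$, and $Y_i=0$ if it fails.
\item Return $X=\frac1q\sum_{i=1}^q Y_i$.
\end{enumerate}
\textbf{Sample-a-clique}
\begin{enumerate}
\item With probability $a/(a+b)$ let $u$ be a uniform vertex. Otherwise obtain $u$ by a jump.
\item For $j=1$ to $k-1$, toss a fair coin. On heads let $v_j$ be a uniform neighbor of $u$. On
tails obtain $v_j$ by a jump.
\item Query all pairs in $\{u,v_1,\dots,v_{k-1}\}$. Return this set if it is a $k$-clique, and fail
otherwise.
\end{enumerate}
The sampler also fails as soon as a jump fails, or if $d(u)=0$.
}
\caption{The estimator for a given guess $\tau$, and its sampler.}\label{fig:alg}
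\end{figure}

\begin{theorem}\label{thm:guess}
For every $\tau\in(1/4,n^k]$, a call to $\Approx(\tau)$ has the following properties.
\begin{enumerate}
\item With probability at least $1-n^{-5}$, its output satisfies $|X-C_k|\le\frac\eps3(C_k+\tau)$.
\item Its expected running time is $O^*(f(\tau))$, where
$f(\tau)=\frac{n}{\tau^{1/k}}+\frac{m^{k/2}}{(k-1)!\,\tau}$. The expected number of vertices that
it draws uniformly from $V$ is $O^*(n/\tau^{1/k})$.
\end{enumerate}
\end{theorem}

The theorem rests on two lemmas, one about the sampler and one about the choice of $S$.

\begin{lemma}\label{lem:clique}
Suppose that $S$ is degrees-typical, and let $K$ be a $k$-clique. Then \Sample\ returns $K$ with
probability in $(1\pm\eta)^k\,p(K)$. Moreover, $p(K)\ge\frac{1}{2\tau(a+b)}$.
\end{lemma}

\begin{lemma}\label{lem:S}
The multiset $S$ chosen in Step~\ref{step:S} of \Approx\ is degrees-typical with probability at
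least $1-2kn^{-8}$. Moreover, $\EX[M^{k/2}]\le m^{k/2}$.
\end{lemma}

\subsection{Sampling a clique}

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
If $v$ is high-degree, then $d_S(v)>0$, so $M>0$, and a jump returns $v$ with probability
$d_S(v)/m(S)=\frac ns\,d_S(v)/M\in(1\pm\eta)\pi(v)$. Any other vertex is returned with probability
$0=\pi(v)$. Since $a/n=1/\gamma$, the first vertex of the sampler equals a given $u\in K$ with
probability in $(1\pm\eta)\frac{1/\gamma+b\pi(u)}{a+b}$. Given this, the $v_j$ are independent, and
each equals a given $v\in K\setminus\{u\}$ with probability in
$(1\pm\eta)\frac{1/d(u)+\pi(v)}2$. Summing over $u$ and over the $(k-1)!$ orders of
$K\setminus\{u\}$ proves the first claim.

For the second claim, let $u$ be a vertex of minimum degree $d$ in $K$, and keep only the term of
$u$ in~\eqref{eq:p}. If $d\le\gamma$, then, using $\gamma^k=\tau$ and $(k-1)!\ge2^{k-2}$,
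\[
(a+b)\,p(K)\ \ge\ (k-1)!\cdot\frac1\gamma\cdot\Big(\frac1{2\gamma}\Big)^{k-1}\ \ge\ \frac1{2\tau}\,.
\]
If $d>\gamma$, then $\pi(v)\ge d/M$ for all $v\in K$. Each of the $k-1$ factors in the product is
then at least $\frac12(\frac1d+\frac dM)$. This is at least $\frac1{2d}$, and by the AM--GM
inequality it is also at least $\frac1{\sqrt M}$. Using the former bound for one factor and the
latter for the rest,
\[
(a+b)\,p(K)\ \ge\ (k-1)!\cdot\frac{b\,d}{M}\cdot\frac1{2d}\cdot\Big(\frac1{\sqrt M}\Big)^{k-2}
\ =\ \frac1{2\tau}\,.\qedhere
\]
\end{proof}

\subsection{Sampling a degrees-typical set}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
Let $S_1,\dots,S_k$ be the multisets drawn. For a high-degree vertex $v$, the ratio $d_{S_i}(v)/s$
is the average of $s\ge La$ independent indicators with mean $d(v)/n>1/a$.
Apply~\eqref{eq:chernoff} with $B=1$ and $\lambda=d(v)/n$. By a union bound over the at most $kn$
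pairs $(i,v)$, all of the $S_i$ are degrees-typical with probability at least $1-2kn^{-8}$.

The variables $M_i=\frac ns\,m(S_i)$ are independent with mean $m$, and $M=\min_iM_i$. Hence
\[
\EX\big[M^{k/2}\big]\ \le\ \EX\Big[\prod_{i=1}^k\sqrt{M_i}\Big]
\ =\ \prod_{i=1}^k\EX\big[\sqrt{M_i}\big]\ \le\ \prod_{i=1}^k\sqrt{\EX[M_i]}\ =\ m^{k/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:guess}}

\paragraph{Accuracy.}
Fix a degrees-typical $S$. By Lemma~\ref{lem:clique}, the $Y_i$ are independent, identically
distributed variables in $[0,B]$ for $B=2\tau(a+b)$, with mean
\[
\mu=\sum_K\frac{\Pr[K\text{ is returned}]}{p(K)}\ \in\ (1\pm\eta)^k\,C_k .
\]
As $k\eta<1/9$, we get $|\mu-C_k|\le2k\eta C_k$, and in particular $\mu\le2C_k$. Take
$\lambda=2(C_k+\tau)$, so that $q\ge L(a+b)\ge LB/\lambda$. By~\eqref{eq:chernoff}, except with
probability $2n^{-9}$,
\[
|X-C_k|\ \le\ 2\eta(C_k+\tau)+2k\eta C_k\ \le\ 3k\eta\,(C_k+\tau)\ =\ \tfrac\eps3(C_k+\tau).
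\]
By Lemma~\ref{lem:S}, the total failure probability is at most
$2kn^{-8}+2n^{-9}\le4n^{-7}\le n^{-5}$.

\paragraph{The expected running time.}
Whether or not $S$ is degrees-typical, the running time is $O^*(s+q)=O^*(a+b)$. By
Lemma~\ref{lem:S}, $\EX[a+b]\le f(\tau)$. Given $S$, the expected number of uniformly drawn
vertices is $ks+q\cdot\frac a{a+b}=O^*(a)$. \qed

\subsection{The search algorithm}\label{sec:search}

Figure~\ref{fig:search} gives the algorithm of Theorem~\ref{thm:main}.

\begin{figure}[htb]
\algbox{
\textbf{Search}
\begin{enumerate}
\item For $\tau=n^k,\ n^k/2,\ n^k/4,\dots$, as long as $\tau>1/4$: compute $X=\Approx(\tau)$ with
fresh randomness, and return $X$ if $X\ge\tau$.
\item Return $0$.
\end{enumerate}
}
\caption{The search over guesses.}\label{fig:search}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C_k=0$, then the output is always $0$ and the complexity bounds are vacuous. Otherwise
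$1\le C_k\le n^k$, so one of the guesses, $\tau^*$, lies in $(C_k/4,C_k/2]$.

\medskip\noindent\textbf{Correctness.}
Say that a call is \emph{accurate} if $|X-C_k|\le\frac\eps3(C_k+\tau)$. We make two observations.
\begin{enumerate}
\item[(i)] An accurate call with $\tau\le C_k/2$ ends the search, since
$X\ge C_k-\frac13\cdot\frac32C_k\ge\tau$.
\item[(ii)] If an accurate call ends the search, then $\tau\le X\le C_k+|X-C_k|$. Hence
$|X-C_k|\le\frac{2\eps}3C_k+\frac13|X-C_k|$, that is, $|X-C_k|\le\eps C_k$.
\end{enumerate}
There are at most $k\log_2n+3\le2n^2$ guesses. By Theorem~\ref{thm:guess}, all calls are accurate
with probability at least $1-2n^{-3}\ge3/4$. In that case the output is correct by (i) and (ii).

\medskip\noindent\textbf{Running time.}
For $i\ge0$ we have $f(2^i\tau^*)\le2^{-i/k}f(\tau^*)$ and $f(2^{-i}\tau^*)\le2^if(\tau^*)$. By (i),
the guess $2^{-i}\tau^*$ is reached only if the $i$ calls just before it are all inaccurate. This
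event has probability at most $n^{-5i}\le4^{-i}$, and it is independent of the randomness of the
call itself. By Theorem~\ref{thm:guess}, the expected running time is therefore
\[
O^*(f(\tau^*))\cdot\Big(\sum_{i\ge0}2^{-i/k}+\sum_{i\ge1}2^i\,4^{-i}\Big)=O^*(f(C_k)),
\]
because the sums are $O(k)$ and $f(\tau^*)\le4f(C_k)$. In particular, the number $Q$ of queries
that the search asks satisfies $\EX[Q]=O^*(f(C_k))$. The same computation with $n/\tau^{1/k}$ in
place of $f(\tau)$ shows that the number $U$ of uniformly drawn vertices satisfies
$\EX[U]=O^*(n/C_k^{1/k})$.

\medskip\noindent\textbf{Query complexity.}
To obtain the minimum with $m$, we answer some queries from memory. Charge each query to the first
vertex that it names, and let $t(u)$ be the number of queries charged to $u$. When $u$ is first
charged, query and store $d(u)$. Pass the first $d(u)$ queries charged to $u$ on to the graph. If
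there are more, read all the neighbors of $u$ into a sorted array and answer the rest from it. This
changes no answer, and it increases the running time by a factor of $O(\log n)$.

A charged vertex $u$ now costs at most $1+2\min\{t(u),d(u)\}$ queries to the graph. If $d(u)\ge1$,
this is at most $3\min\{t(u),d(u)\}$. If $d(u)=0$, the cost is $1$, and $u$ can only have been
reached by a uniform draw. So the total is at most $U+3\min\{Q,m\}$, whose expectation is at most
\[
\EX[U]+3\min\{\EX[Q],m\}
=O^*\left(\frac{n}{C_k^{1/k}}+\min\left\{\frac{m^{k/2}}{(k-1)!\,C_k},\,m\right\}\right).\qedhere
\]
\end{proof}

\end{document}
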